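# A short proof of spanning universality for graphs of bounded density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferber, Nenadov and Peter proved that if $p=\omega(\Delta^{12}n^{-1/\min\{2d,\Delta\}}\log^3 n)$, then with high probability $G(n,p)$ contains every $n$-vertex graph with maximum degree at most $\Delta$ and maximum density at most $d$. We give a short proof with better dependence on $\Delta$ and $\log n$. It rests on one union bound, and the only result it quotes is Hall's theorem. Changing one step gives their theorem on graphs of girth at least 7, and also the universality theorems of Dellamonica–Kohayakawa–Rödl–Ruciński and Kim–Lee.

## 1. Introduction

Let $\mathcal H(n,\Delta,d)$ be the family of $n$-vertex graphs with maximum degree at most $\Delta$ in which every subgraph has average degree at most $d$. A graph is *universal* for a family if it contains a copy of every member. Logarithms are natural.

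**Theorem 1.** *Let $n\ge3$, $\Delta\ge2$ and $d\ge1$ be integers, and put $D=\min\{2d,\Delta\}$. If*
$$np^D\ge 250\,\Delta^{13}\log^2 n,$$
*then $G(n,p)$ is $\mathcal H(n,\Delta,d)$-universal with probability at least $1-1/n$.*

The main theorem of Ferber, Nenadov and Peter [8, Theorem 1.1] gives universality with high probability for $p=\omega(\Delta^{12}n^{-1/D}\log^3n)$, where $\Delta,d\ge2$ may depend on $n$. Since $D\ge2$, their hypothesis implies, for large $n$,
$$np^D\ge\Delta^{24}\log^6n\ge250\,\Delta^{13}\log^2n.$$
So Theorem 1 contains their theorem in full.

### Previous results

Alon and Füredi [2] embedded a single spanning graph of bounded degree in $G(n,p)$ by a sequence of perfect matchings. Alon, Capalbo, Kohayakawa, Rödl, Ruciński and Szemerédi [1] adapted the method to almost-spanning universality.

Dellamonica, Kohayakawa, Rödl and Ruciński [5] proved universality for all $n$-vertex graphs of fixed maximum degree $\Delta\ge3$ when $p\ge C_\Delta(\log n/n)^{1/\Delta}$. Kim and Lee [11] did the same for $\Delta=2$. The proof in [8] follows the scheme of these papers, and quotes [5] for the case $\Delta<2d$.

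For fixed $\Delta$, better exponents are now known.

- Ferber and Nenadov [7] showed that $p\ge(\log^3n/n)^{1/(\Delta-1/2)}$ suffices for $\Delta\ge3$, and that $p\ge(\log^3n/n)^{1/(2d)}$ suffices for $d$-degenerate graphs. The second result has the simpler proof. It uses Janson's inequality, two expansion lemmas, a greedy embedding with a sequence of reservoirs, and a final matching.
- Campos, Morris, Morris and Riordan [4] recently improved these bounds to $n^{-2/(\Delta+2)+\varepsilon}$ (an improvement for $\Delta\ge4$) and $n^{-1/d+\varepsilon}$. Their much longer proof uses a container theorem of Campos and Cheng [3], the Lu–Székely local lemma and a form of Janson's inequality.
- The thresholds are known for $\Delta=2$ [6] and for bounded-degree trees [12].

### What is new

The contribution is the proof. We do not improve the exponent of $n$.

We keep three known ideas and prove what we need of them. The first is to embed independent layers by matchings [2]. The second is to choose a set $W$ of far-apart vertices and place their neighbourhoods on cliques fixed in advance [5, 11, 8]. The third is to form the layers by repeatedly removing vertices of low degree [8].

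In [7, 8, 11], the set $W$ is embedded last. The earlier vertices go into a set with room to spare, and the part left unused depends on the whole history of the embedding. Much of the work goes into coping with this leftover set.

We instead **put a share of $W$ into every layer**. This lets each layer fill an interval of $\{1,\dots,n\}$ exactly, so nothing is ever left over. Any failure of Hall's condition then has a short description, and a direct union bound excludes it. The table shows what this removes.

| In [8] | Here |
|---|---|
| A reservoir for each layer, with unused vertices carried forward | Not needed |
| Three expansion properties, two proved by Chernoff bounds | One union bound (Lemma 2) |
| Hall's condition in three size ranges, and a separate argument for the last layer | Lemma 2, applied identically to every layer |
| The Johansson–Kahn–Vu theorem [10] and two-round exposure, for the cliques | Lemma 2 again |
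| The theorem of [5], for $\Delta<2d$ | No separate case |

Sections 2 and 3 contain the whole proof. Section 4 gives two further consequences.

## 2. The matching lemma

Write $[a]=\{1,\dots,a\}$, with $[0]=\emptyset$. Let $G\sim G(n,p)$ have vertex set $[n]$, where $n\ge3$. Fix an integer $D\ge2$ and put
$$k=\lceil 16Dp^{-D}\log n\rceil .$$

A *packing* is a list of pairwise disjoint subsets of $[n]$, each of size at most $D$. The list may be empty, and it may contain the empty set several times. We write $|\mathcal L|$ for the length of a list and $\mathcal K+\mathcal L$ for the concatenation of two lists.

A vertex *sees* a set if it is adjacent in $G$ to all its elements. A *matching* of a list to $J\subseteq[n]$ is a bijection from the entries of the list to $J$ that sends each entry to a vertex that sees it.

A packing $\mathcal K$ of $k$ subsets of $[a]$ is an *anchor in $[a]$* if it has the following property.

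> For every packing $\mathcal L$, and every interval $J\subseteq[n]\setminus[a]$ of size $k+|\mathcal L|$ that is disjoint from the sets of $\mathcal L$, the list $\mathcal K+\mathcal L$ has a matching to $J$.

The sets of $\mathcal L$ are allowed to meet those of $\mathcal K$.

**Lemma 2.** *A fixed packing $\mathcal K$ of $k$ subsets of $[a]$ is an anchor in $[a]$ with probability at least $1-n^{-2}$. This event is independent of the edges inside $[a]$.*

*Proof.* The event involves only pairs with an endpoint outside $[a]$, which gives the independence.

Let $\mathcal P$ be a packing and $Q$ a set of vertices disjoint from its sets. Call $(\mathcal P,Q)$ *blind* if no vertex of $Q$ sees a set of $\mathcal P$. The events "$v$ sees $L$", for $v\in Q$ and $L$ in $\mathcal P$, depend on disjoint sets of edges. Hence
$$\Pr[(\mathcal P,Q)\text{ is blind}]\le\exp\bigl(-p^D|\mathcal P||Q|\bigr).\tag{1}$$

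Suppose the anchor property fails for some $\mathcal L$ and $J$. By Hall's theorem [9], there are a nonempty sublist $\mathcal A$ of $\mathcal K+\mathcal L$ and a nonempty set $Q\subseteq J$ such that
$$|\mathcal A|+|Q|=|J|+1$$
and no vertex of $Q$ sees a set of $\mathcal A$. In particular, the sets of $\mathcal A$ are nonempty.

- **If $|Q|>k/2$, put $s=|\mathcal A|$.** Then $Q$ is an interval with $s-1$ points removed. Since $\mathcal A$ is drawn from two packings, it contains a packing $\mathcal P$ of $\lceil s/2\rceil$ nonempty sets. For given $s$, there are at most $n^2\cdot n^{s-1}\cdot n^{Ds}\le n^{(D+2)s}$ pairs $(\mathcal P,Q)$ of this form.

- **If $|Q|\le k/2$, put $s=|Q|$.** Then $\mathcal A$ omits only $s-1$ entries of $\mathcal K+\mathcal L$. So it contains a packing $\mathcal P$ obtained by deleting $s-1$ entries from the fixed list $\mathcal K$. As $k\le|J|\le n$, for given $s$ there are at most $n^sk^{s-1}\le n^{2s}$ pairs $(\mathcal P,Q)$ of this form.

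In both cases $(\mathcal P,Q)$ is blind and $|\mathcal P||Q|\ge sk/4$. By (1), any one such pair is blind with probability at most $n^{-4Ds}$. Therefore $\mathcal K$ fails to be an anchor with probability at most
$$\sum_{s\ge1}2n^{(D+2)s}\,n^{-4Ds}\le\sum_{s\ge1}2n^{-4s}\le n^{-2}.\qquad\square$$

## 3. Proof of Theorem 1

Replacing $d$ by $\min\{d,\Delta\}$ changes neither the family nor $D$. So we may assume $d\le D\le\Delta$. Put
$$B=3\Delta^6,\qquad t=\lceil B\log n\rceil .$$
Then $t\le4\Delta^6\log n$ and $k\le17\Delta p^{-D}\log n$, so the hypothesis gives
$$(d+1)tk\le Btk\le n.\tag{2}$$

### Step 1. Cliques in $G$

We show that the following holds with probability at least $1-1/n$.

> **(C)** For each $\delta\in\{0,\dots,d\}$, the set $[\delta tk]$ splits into $tk$ cliques of size $\delta$, grouped into $t$ anchors $\mathcal K^\delta_1,\dots,\mathcal K^\delta_t$ in $[\delta tk]$.

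At stage $0$, take $tk$ empty sets, in $t$ groups of $k$. To pass from stage $\delta<d$ to stage $\delta+1$, take the lexicographically first matching of the current cliques to the next $tk$ vertices of $[n]$, and add to each clique its matched vertex. Stop if there is no such matching.

The edges inside $[\delta tk]$ determine whether stage $\delta$ is reached and, if so, what its groups are. Condition on these edges and apply Lemma 2 to each group. Summing over $\delta$, the probability that some group at some stage reached is not an anchor is at most $(d+1)t\,n^{-2}\le1/n$.

Outside this event the process never stops early. Indeed, the anchor property of $\mathcal K^\delta_1$, with $\mathcal L=\mathcal K^\delta_2+\dots+\mathcal K^\delta_t$, supplies the next matching. This proves (C).

The rest is deterministic. Fix a graph $G$ satisfying (C), and let $H\in\mathcal H(n,\Delta,d)$ be arbitrary.

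### Step 2. Layers in $H$

Call a set of vertices *scattered* if their pairwise distances in $H$ are at least 5. We use the following observation.

> **(S)** Every $X\subseteq V(H)$ has a scattered subset of size at least $|X|/B$ whose vertices all have the same number of neighbours in $X$, this number being at most $d$.

Indeed, $H[X]$ has average degree at most $d$, so at least $|X|/(d+1)$ of its vertices have degree at most $d$. At least $|X|/(d+1)^2$ of these have the same degree. A ball of radius 4 in $H$ has at most $1+\Delta\sum_{i=0}^3(\Delta-1)^i\le\Delta^4$ vertices. So we can greedily choose among them a scattered set of size at least $|X|/((d+1)^2\Delta^4)\ge|X|/B$.

By (S) and (2), $H$ has a scattered set $W$ of exactly $tk$ vertices, all of the same degree $\delta\le d$. Let $S=\bigcup_{w\in W}N_H(w)$. As $W$ is scattered, the sets $N_H(w)$ are disjoint from $W$ and from each other, no edge joins two of them, and no vertex has neighbours in two of them. In particular, every vertex has at most $d$ neighbours in $S$.

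Put $X_t=V(H)\setminus(W\cup S)$. For $j=t,t-1,\dots,1$, let $M_j\subseteq X_j$ be given by (S), and put $X_{j-1}=X_j\setminus M_j$. Then $|X_0|\le n(1-1/B)^t<1$. So the sets $M_1,\dots,M_t$, some possibly empty, partition $V(H)\setminus(W\cup S)$.

A vertex of $M_j$ has at most $d$ neighbours in $X_j=M_1\cup\dots\cup M_j$, at most $d$ in $S$, and at most $\Delta$ in total. Hence:

> **(L)** The vertices of $M_j$ are at pairwise distance at least 3 in $H$, and each has at most $D$ neighbours in $S\cup M_1\cup\dots\cup M_{j-1}$.

### Step 3. The embedding

Split $W$ into sets $W_1,\dots,W_t$ of size $k$. For each $j$, map the $k$ sets $N_H(w)$, $w\in W_j$, bijectively onto the $k$ cliques of $\mathcal K^\delta_j$. This embeds $H[S]$ in $G$ with image $[\delta tk]$.

Cut the rest of $[n]$ into consecutive intervals $J_1,\dots,J_t$ with $|J_j|=k+|M_j|$. For $j=1,\dots,t$ in turn, we map the layer $W_j\cup M_j$ onto $J_j$.

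All neighbours of $W$ lie in $S$, so by (L) the layer is an independent set. For each vertex $x$ in it, let $L_x$ be the image of those neighbours of $x$ that are already embedded. Every $L_x$ is disjoint from $J_j$.

The sets $L_x$ with $x\in W_j$ form the anchor $\mathcal K^\delta_j$. The sets $L_x$ with $x\in M_j$ form a packing, by (L). So the combined list has a matching to $J_j$, and sending each $x$ to the vertex matched to $L_x$ extends the embedding.

After $t$ rounds, all of $H$ is embedded. $\square$

## 4. Two further consequences

Step 1 needs only $d\le D$ and $(d+1)tk\le n$. Step 3 needs only a scattered set $W$ of $tk$ vertices of the same degree $\delta\le d$, and a partition of $V(H)\setminus(W\cup S)$ satisfying (L). Other choices of layers therefore give other theorems.

The first is the theorem of [5] and [11], with an absolute constant and with $\Delta$ allowed to depend on $n$.

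**Theorem 3.** *Let $n\ge3$ and $\Delta\ge2$ be integers. If $p\ge200(\log n/n)^{1/\Delta}$, then with probability at least $1-1/n$, the graph $G(n,p)$ contains every $n$-vertex graph of maximum degree at most $\Delta$.*

*Proof.* Take $d=D=\Delta$ and $t=\Delta^2+1$. Since $64\Delta^9\le200^\Delta$, we have
$$Btk\le64\Delta^9p^{-\Delta}\log n\le n,$$
so (2) holds. Choose $W$ and $S$ as before.

Each vertex of $H$ has at most $\Delta^2$ other vertices within distance 2. Greedy colouring therefore partitions $V(H)\setminus(W\cup S)$ into $t$ sets satisfying (L). Steps 1 and 3 are unchanged. $\square$

The second implies the girth theorem of Ferber, Nenadov and Peter [8, Theorem 1.2], which assumes $p=\omega(\Delta^{12}n^{-1/d}\log^3n)$. With $d=2$ it also implies their result on spanning forests [8, Corollary 1.3].

**Theorem 4.** *Let $n\ge3$ and $\Delta,d\ge2$ be integers. If $np^d\ge250\,\Delta^{15}\log^2n$, then with probability at least $1-1/n$, the graph $G(n,p)$ contains every $H\in\mathcal H(n,\Delta,d)$ of girth at least 7.*

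*Proof.* We may assume $d\le\Delta$. Take $D=d$ and $t=\lceil B\log n\rceil$, so that $3\Delta^8tk\le n$. Repeat the proof of (S) with balls of radius 6, which have at most $\Delta^6$ vertices. This lets us choose $W$ with pairwise distances at least 7.

Let $X\subseteq V(H)\setminus(W\cup S)$. Let $Y$ be the set of vertices of $X$ with a neighbour in $S$, and $Z$ the set of vertices of $X$ with at most $d$ neighbours in $X\cup S$.

No vertex of $X$ has two neighbours in $S$ or two neighbours in $Y$. Otherwise $H$ would contain a cycle of length at most 6, or a path of length at most 6 between distinct vertices of $W$.

Thus the vertices of $Y\setminus Z$ each have at least $d$ neighbours in $X$, and these neighbourhoods are disjoint. So $|Y\setminus Z|\le|X|/d\le|X|/2$. Summing degrees in $H[X]$ gives
$$d|X|\ge(d+1)|X\setminus Z|-|Y\setminus Z|,$$
and hence $|Z|\ge|X|/(2d+2)$.

Greedily, $Z$ has a scattered subset of size at least $|Z|/\Delta^4\ge|X|/B$. Use this subset, for $X=X_j$, as the layer $M_j$ in Step 2. Then (L) holds with $D=d$, and Steps 1 and 3 are unchanged. $\square$
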